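\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\fQIP}{\mathsf{fQIP}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\op}{\mathtt{op}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{One-way finite automata verify $\pspace$ in polynomial time\\ using quantum messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every Arthur-Merlin verifier can be replaced by a finite automaton that has a fixed-size quantum register, reads its input once from left to right, and exchanges a fixed number of qubits with the prover in each step. The slowdown is a constant factor, completeness is preserved exactly, and the additional soundness error is an arbitrarily small constant. As a consequence, these automata verify exactly $\pspace$ in polynomial time, and they verify every language of $\mathsf{NTIME}(t)$ in time $O(t)$. Soundness is strong: whatever the prover does, nonmembers are rejected within the time bound with high probability. With classical messages, the same automata verify only the regular languages. The previous single-prover finite-state protocol for $\pspace$ needs a two-way head and double-exponential expected time.

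The main tool is an unconditionally secure online memory checker. It uses a constant number of trusted qubits and constant communication per operation, and its total error does not grow with the number of operations. The content of the memory is encoded as a representation of a group with Kazhdan's property (T), and a test of constant size forces the prover to keep implementing this representation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Dwork and Stockmeyer \cite{DS92} and Condon and Lipton \cite{CL89} studied how much of the power of an interactive proof system survives when the verifier is a finite automaton. If time is not limited, a great deal survives. A two-way automaton with private coins can verify every language in $\mathsf{DTIME}(2^{O(n)})$ \cite{DS92}, and every Turing-recognizable language if it may run forever on nonmembers \cite{CL89}. In polynomial time, the known protocols are much weaker. Verifiers with unrestricted memory obtain exactly $\pspace$, both classically and quantumly \cite{LFKN92,Sha92,JJUW11}, and logarithmic space suffices for this \cite{Con91}. Two-way finite-state verifiers are known to cover $\mathsf{P}$ \cite{GS23}. Whether a classical finite-state verifier can cover $\pspace$, or even $\mathsf{NP}$, in any amount of time is listed as open in \cite{Yak25}.

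Quantum finite-state verifiers were introduced by Nishimura and Yamakami \cite{NY09,NY15}. Their verifiers exchange quantum messages, and evolve unitarily apart from a halting measurement. The one-way version verifies only the regular languages, and the polynomial-time two-way version, with efficiently computable amplitudes, stays inside $\mathsf{NP}$. Yakary{\i}lmaz \cite{Yak12} pointed out that this automaton model is too restricted to reveal what space-bounded quantum verification can do. He gave the verifier a fixed-size register with general quantum operations, and obtained public protocols for all Turing-recognizable languages (with weak soundness) and for $\mathsf{DTIME}(2^{O(n)})$. He later added $\pspace$ \cite{Yak25}. These protocols encode configurations in exponentially small amplitudes and restart very many times. In particular, the one for $\pspace$ takes double-exponential expected time. Logarithmic-space quantum verifiers are studied in \cite{LLNW24}.

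In this paper, we allow both general quantum operations and quantum messages, and we show that the space bound then costs nothing in polynomial time. Our main result (Theorem \ref{thm:simulation}) is that a finite automaton with a fixed-size quantum register can simulate any Arthur-Merlin verifier \textit{with constant slowdown}. The automaton reads its input only once, so it cannot even use the head position as a counter. It follows that these automata verify exactly $\pspace$ in polynomial time (Theorem \ref{thm:pspace}). It also follows that $\mathtt{SUBSET\mbox{-}SUM}$, which takes exponential expected time in \cite{Yak12}, can be verified in linear time. Quantum messages are essential: without them, the same verifiers obtain only the regular languages (Theorem \ref{thm:regular}).

The simulation rests on a memory checker (Theorem \ref{thm:checker}). The prover keeps the work tapes and reports the symbols under the heads. The verifier keeps $O(\log(1/\epsilon))$ qubits, and the probability that it \textit{ever} lets a false report pass is at most $\epsilon$, however long the computation runs. No computational assumption is made, and the work of the honest prover in the checker is efficient.

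The closest earlier technique is the constant-size test of maximally entangled states by Aharonov et al.\ \cite{AHL14}, together with its streaming version by Anshu et al.\ \cite{ABH26}. We use the same kind of group action as the latter. In those tests, trusted parties handle the whole state and test it once. Our verifier never handles the large state. It must keep an untrusted party bound to a changing state for an unbounded time, at constant cost per step. The danger is slow drift: $T$ deviations of amplitude $1/T$ might add up to a complete change, while being detected with total probability only $O(1/T)$. We exclude this by using Ozawa's sum-of-squares characterization of property (T) \cite{Oza16}. Appendix \ref{app:review} gives a fuller account of the earlier techniques. Our verifiers are assumed to be noiseless, and we do not estimate the constants, which are large.

\section{Preliminaries}
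\label{sec:pre}

The symbol $\E$ denotes the uniform average over a finite set. For an operator $A$, $\norm{A}$ is always the Hilbert--Schmidt norm, and $A^{\tr}$ is the transpose. The standard basis vectors are $\be_1,\be_2,\ldots$.

An \textit{Arthur-Merlin (AM) verifier} is a probabilistic multitape Turing machine that exchanges symbols with a prover and reveals every coin flip to it.

A \textit{finite-state verifier} $V$ has finitely many classical states, some of which are accepting or rejecting, a read-only input tape with an end-marker, and a quantum register of fixed size. It shares a communication cell with the prover. The cell has a classical part and a quantum part, both of fixed size. The prover knows the input, has a private quantum memory of any size, and is computationally unbounded. A step consists of two moves.
\begin{itemize}
\item The prover applies any quantum operation to its memory and the quantum part of the cell, and writes a symbol in the classical part.
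\item The verifier applies a superoperator $\{E_j\}$, with $\sum_j E_j^\dagger E_j=\Id$ and rational entries, to its register and the quantum part of the cell. The superoperator is determined by the classical state, the scanned input symbol, and the prover's symbol. These data and the outcome $j$ determine the next state, the symbol sent to the prover, and the head move. The outcome itself is not disclosed.
\end{itemize}
We call $V$ \textit{one-way} if its head never moves left and every head move is announced to the prover. The private information of a one-way verifier thus has constant size.

A language $\mathtt{L}$ is in $\fQIP(t)$ if, for every $\epsilon\in(0,\frac12)$, there are a one-way verifier $V$ and a constant $c$ such that
\begin{enumerate}
\item for every $x\in\mathtt{L}$, some prover makes $V$ accept within $c\,t(|x|)$ steps with probability at least $1-\epsilon$;
\item for every $x\notin\mathtt{L}$ and every prover, $V$ rejects within $c\,t(|x|)$ steps with probability at least $1-\epsilon$.
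\end{enumerate}
We write $\fQIP_1(t)$ if the probability in (1) is 1 (\textit{perfect completeness}), and we write $\poly$ for the union over all polynomials $t$. Condition (2) is \textit{strong soundness} with a time bound. It leaves a cheating prover probability at most $\epsilon$ of keeping $V$ running for longer. \textit{Weak soundness} asks only that nonmembers be accepted with probability at most $\epsilon$.

We use the following facts on proof systems.

\begin{fact}
\label{fact:pspace}
\cite{LFKN92,Sha92,JJUW11}
For every $\epsilon>0$, every language in $\pspace$ has a polynomial-time AM verifier with perfect completeness and soundness error $\epsilon$. Every language with a polynomial-time bounded-error quantum interactive proof system is in $\pspace$.
\end{fact}

\begin{fact}
\label{fact:parallel}
\cite[Theorem 4.9]{Gut09}, \cite{VW16}
Consider a finite-dimensional quantum verifier with any fixed number of rounds. If no prover makes it accept with probability more than $s$, then no prover makes all of $q$ parallel copies accept with probability more than $s^q$.
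\end{fact}

We also use two facts on groups. Call a subset $B$ of a discrete group $G$ \textit{rigid} if, for every $\eta>0$, there are a finite $F\subseteq G$ and $\eta'>0$ with the following property: in any unitary representation of $G$, a unit vector moved by at most $\eta'$ by each element of $F$ is moved by at most $\eta$ by each element of $B$. This is relative property (T) for the pair $(G,B)$, in the form given in \cite[Section 3.1]{EJ10}. The group $G$ has \textit{property (T)} exactly when $G$ is a rigid subset of itself. It is immediate that homomorphic images of rigid sets are rigid, as are subsets of products of finitely many rigid sets. For a ring $R$, $\EL_n(R)$ is the group generated by the elementary $n\times n$ matrices over $R$.

\begin{fact}
\label{fact:T}
Let $R$ be a finitely generated associative ring with 1.
\begin{enumerate}
\item[(a)] \cite[Theorem 1.1]{EJ10} The group $\EL_3(R)$ has property (T).
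\item[(b)] \cite[Section 2]{Kas07} The subgroup $R^2$ is rigid in $\EL_2(R)\ltimes R^2$. This holds for the action on columns and for the action on rows.
\end{enumerate}
\end{fact}

\begin{fact}
\label{fact:ozawa}
\cite{Oza16}
Let $\Gamma$ have property (T), and let $\nu\in\mathbb{R}[\Gamma]$ be a finitely supported symmetric probability measure whose support generates $\Gamma$. Put $\Delta=1-\nu$. Then there are $\kappa>0$ and finitely many $\zeta_j\in\mathbb{R}[\Gamma]$ such that
\[
\Delta^2-\kappa\Delta=\sum_j\zeta_j^*\zeta_j,\qquad\mbox{where } \zeta^*(g)=\zeta(g^{-1}).
\]
\end{fact}

The next theorem is the baseline for our results. It adapts the compactness argument of Rabin \cite{Rab63}, and it covers one-way verifiers with private coins as well as those with a quantum register.

\begin{theorem}
\label{thm:regular}
A one-way verifier whose communication cell has no quantum part can verify only regular languages with bounded error, even with weak soundness and no time bound.
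\end{theorem}
\begin{proof}
The proof is given in Appendix \ref{app:regular}.
\end{proof}

\section{A finite-state memory checker}
\label{sec:checker}

We first define the kind of memory to be checked. Fix $k\ge2$. A state $\mu$ of the \textit{matrix memory} is either empty (of size $N=0$) or a tuple $(X_1,\ldots,X_k)$ of $N\times N$ matrices over $\F_2$ with $N\ge1$. The memory is initially empty. The instructions are as follows.
\begin{itemize}
\item $\mathtt{start}$: set $N=1$ and every $X_a=(1)$. This is the first instruction, and it is never used again.
\item $\mathtt{add}(a,a',a'')$ and $\mathtt{mul}(a,a',a'')$: replace $X_a$ by $X_{a'}+X_{a''}$ and by $X_{a'}X_{a''}$, respectively.
\item $\mathtt{new}$: append a zero row and a zero column to every matrix, set $X_1=\be_{N+1}\be_1^{\tr}$ and $X_2=\be_1\be_{N+1}^{\tr}$, and increase $N$ by one.
\item $\mathtt{read}(a)$: return the bit $(X_a)_{11}$.
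\end{itemize}
By convention, the instructions other than $\mathtt{read}$ return 0. In Section \ref{sec:simulation}, we will see that this memory implements tapes at constant cost.

A \textit{checker} is a finite-state verifier without input that works in rounds. A round begins when the prover announces a \textit{claim} $(\op,b)$, where $\op$ is an applicable instruction and $b$ is a bit, equal to 0 unless $\op$ is a $\mathtt{read}$. The claim is \textit{true} if $\op$ returns $b$ in the state produced by the instructions announced earlier. At the end of the round, the checker either \textit{passes} the claim or rejects and halts. The prover chooses the instructions adaptively, which is the worst case for the checker.

\begin{theorem}
\label{thm:checker}
For every $k\ge2$ and $\epsilon\in(0,\frac12)$, there is a checker with $O_k(\log(1/\epsilon))$ qubits in its register and cell, and $O_k(1)$ steps per round, that has the following properties.
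\begin{enumerate}
\item[(a)] An honest prover can have any sequence of true claims passed with probability 1. In each round, it uses $O_k(N^2\log(1/\epsilon))$ gates and needs no knowledge of later instructions.
\item[(b)] For every prover, the probability that a false claim is ever passed is at most $\epsilon$.
\end{enumerate}
\end{theorem}

The proof has two ingredients. The first encodes the memory states as representations of a single group, so that each instruction is described by identities \textit{that do not depend on the state}. We write $\one$ for the identity element. For a word $w=w_1\cdots w_l$ in group elements, listed in order of time, we put $[w]=w_l\cdots w_1$, and we abbreviate $\pi([w])$ to $\pi(w)$.

\begin{lemma}
\label{lem:group}
There are a group $\Gamma$ with property (T), a finite generating set $S$ consisting of $\one$ and involutions, and an integer $m\ge1$, for which the following holds. Each memory state $\mu$ of size $N$ has a representation $\pi_\mu$ of $\Gamma$ by signed permutation matrices on a space $H_\mu$ of $3N$ qubits. It is trivial for the empty state, and each $\pi_\mu(s)$, $s\in S$, is a circuit of $O(N^2)$ gates that can be read off from $\mu$. Moreover:
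\begin{enumerate}
\item[(i)] For each $a$, there is $\chi_a\in S$ with $\pi_\mu(\chi_a)=(-1)^{(X_a)_{11}}\Id$ for all nonempty $\mu$.
\item[(ii)] Each instruction has a finite set $I$, a singleton in the case of $\mathtt{read}$, and real numbers $\xi_{s,i}(j,u)$ with the following property. Whenever the instruction takes $\mu$ to $\mu'$, we have $H_{\mu'}=H_\mu\otimes\mathbb{C}^I$, and the maps $J_i:\ket{y}\mapsto\ket{y}\ket{i}$ satisfy
\begin{equation}
\label{eq:transition}
\pi_{\mu'}(s)J_i=\sum_{j\in I,\;u\in S^m}\xi_{s,i}(j,u)\,J_j\,\pi_\mu(u)\qquad(s\in S,\ i\in I).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The construction is given in Appendix \ref{app:group}.
\end{proof}

The second ingredient is a spectral gap for operators that may change at every step and that satisfy the relations of $\Gamma$ only approximately, on a single vector. It is essential that the error term is quadratic in $\delta$.

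\begin{lemma}
\label{lem:decay}
There are constants $\ell$, $K$, and $\theta\in(0,1)$, depending only on $\Gamma$ and $S$, with the following property. Let $L\ge\ell$, let $\sigma_t(s)$ $(1\le t\le L,\ s\in S)$ be linear isometries of a Hilbert space, and let $Y_0$ be a vector. For $w\in S^t$, put
\[
Y(w)=\sigma_t(w_t)\cdots\sigma_1(w_1)Y_0,\qquad Y_t=\E_{w\in S^t}Y(w),\qquad e_t=\norm{Y_{t-1}}^2-\norm{Y_t}^2\ge0 .
\]
Suppose that $\norm{Y(w)-Y(w')}\le\delta$ for all $w,w'\in S^L$ with $[w]=[w']$. Then
\[
e_t\le K(\theta^te_1+\delta^2)\qquad(1\le t\le L).
\]
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:checker}]
We construct a basic checker whose error is a constant below 1, and reduce the error at the end. Let $L\ge\max(\ell,m)$ be a constant, to be fixed in Lemma \ref{lem:round}.

\medskip\noindent\textbf{The protocol.}
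To \textit{show a letter} from an alphabet $\Sigma$, the checker prepares $|\Sigma|^{-1/2}\sum_{s}\ket{s}$ in a free part of its register.\footnote{Rational entries suffice for this. For each $s'\in\Sigma$, take $|\Sigma|$ copies of the operation element $|\Sigma|^{-1}\sum_s\ket{s}\bra{s'}$, and ignore the outcome. This superoperator also discards the old content of that part of the register.} It adds the binary code of $s$, bitwise modulo 2, to the quantum part of the cell, lets the prover move, and adds the code again. The letter is not measured.

For a claim $(\op,b)$, let $I$ be the set belonging to $\op$ and let $\Lambda=S^m\times I\times S^L$. Let $W\subseteq\mathbb{C}^\Lambda$ be the span of the matrix entries of the functions
\begin{equation}
\label{eq:window}
(u,i,w)\longmapsto \pi_{\mu'}(w)\,J_i\,\pi_\mu(u).
\end{equation}
Here $\mu$ ranges over \textit{all} states in which the claim is true, and $\mu'$ is the result of $\op$ on $\mu$. Let $Q$ be the orthogonal projector onto $W$. It depends only on the claim, and there are finitely many claims. Its entries are rational, since $W$ is spanned by vectors with entries $0,\pm1$. The checker is given in Figure \ref{fig:checker}.

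\begin{figure}[!ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
Initially, prepare the uniform superposition of all $u\in S^m$, without showing it.

In each round, on receiving the claim $(\op,b)$:
\begin{enumerate}
\item Show a letter $i\in I$.
\item Show $L$ letters $w_1,\ldots,w_L\in S$, one after the other.
\item Measure $\{Q,\Id-Q\}$ on the registers holding $(u,i,w)$. Reject on the second outcome.
\item Keep the last $m$ letters of $w$ as the next $u$, and discard the other letters.
\end{enumerate}
\end{minipage}}
\caption{The basic checker}
\label{fig:checker}
\end{figure}

\medskip\noindent\textbf{The joint state.}
For the analysis, we keep the discarded letters in registers that nobody touches again. Let $\mathcal{P}$ be the space of the prover's memory together with the quantum part of the cell. By enlarging $\mathcal{P}$, we may assume that the prover chooses its claim by a measurement with one operation element per claim, and that all its other moves are isometries. Showing a letter then has the effect
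\[
v\longmapsto|\Sigma|^{-1/2}\sum_s\ket{s}\otimes U(s)v,
\]
where each $U(s)$ is an isometry of $\mathcal{P}$.

Fix a sequence of true claims, leading to the memory state $\mu$, and put $d=\dim H_\mu$. Let $\Omega$ be the set of possible sequences of all the letters prepared so far. On the event that these claims were announced and passed, the unnormalized joint state has the form
\[
|\Omega|^{-1/2}\sum_{\omega\in\Omega}\ket{\omega}\otimes v(\omega),\qquad v(\omega)\in\mathcal{P}.
\]
The probability of this event is $\E_\omega\norm{v(\omega)}^2$.

We compare $v(\omega)$ with an \textit{ideal vector} $\varphi(\omega)\in H_\mu$. Initially $\varphi=1$. A letter $i$ applies $J_i$ to it, and a letter $s$ applies the matrix of $s$ in the current representation. Thus $\varphi(\omega)$ is a basis vector up to sign. By induction, after every letter we have
\begin{equation}
\label{eq:isotropic}
\E_\omega\,\varphi(\omega)\varphi(\omega)^{\tr}=\Id/d .
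\end{equation}
Write $\omega=(h,u)$, where $u$ consists of the last $m$ letters. After one more round, the ideal vector is
\begin{equation}
\label{eq:ideal}
\varphi'(h,u,i,w)=\pi_{\mu'}(w)\,J_i\,\pi_\mu(u)\,\varphi(h).
\end{equation}
If the new claim is true, then, for each $h$, every coordinate of (\ref{eq:ideal}) belongs to $W$ as a function of $(u,i,w)$.

\medskip\noindent\textbf{Completeness.}
The honest prover keeps $\mu$ classically and holds the qubits of $H_\mu$. The quantum part of the cell is zero between letters. When $i$ is shown, the prover copies it into fresh qubits by controlled-NOT gates. When $s$ is shown, it applies $\pi_{\mu'}(s)$, controlled by the cell. Then $v(\omega)$ is $\varphi(\omega)$ tensored with a fixed vector, so every test is passed with certainty.

\medskip\noindent\textbf{Soundness.}
By (\ref{eq:isotropic}), the coordinates of $\sqrt d\,\varphi$ are orthonormal functions on $\Omega$. Bessel's inequality therefore gives, for every $f:\Omega\to\mathcal{P}$,
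\begin{equation}
\label{eq:bessel}
\big\lVert\sqrt d\;\E_\omega f(\omega)\varphi(\omega)^{\tr}\big\rVert^2\le\E_\omega\norm{f(\omega)}^2 .
\end{equation}
Define operators $A_u,A:H_\mu\to\mathcal{P}$ and numbers $p,\eta$ by
\begin{equation}
\label{eq:A}
A_u=\sqrt d\;\E_h\,v(h,u)\varphi(h,u)^{\tr},\qquad A=\E_uA_u,\qquad p=\norm{A}^2,\qquad\eta=\E_u\norm{A_u-A}^2 .
\end{equation}
Informally, $p$ is the weight of the part of the state in which the prover has followed the correct representations from the beginning, and $\eta$ measures its recent deviation. By (\ref{eq:bessel}), $p$ is at most the probability of the event under consideration. Before the first round, $p=1$ and $\eta=0$.

Announcing a claim multiplies every $v(\omega)$, and so every $A_u$, on the left by the corresponding operation element. Hence $p$ and $\eta$ split additively among the possible claims. Let $p,\eta$ now denote the shares of one claim. Let $\rho$ be the unconditional probability that the fixed sequence is passed and that this claim is then announced and rejected. If the claim is true, let $p',\eta'$ be the values after it is passed. By Lemma \ref{lem:round} (see below), we can choose $L$ and a constant $C\ge1$ so that
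\begin{align}
\eta'\le\tfrac12\eta+C\rho\quad\mbox{and}\quad p-p'&\le C(\eta+\rho)&&\mbox{if the claim is true},\label{eq:true}\\
p&\le C(\eta+\rho)&&\mbox{if the claim is false}.\label{eq:false}
\end{align}
Put $\Phi=p-2C\eta$ and $C'=C+2C^2$. Then $\Phi\le\Phi'+C'\rho$ for a true claim, where $\Phi'=p'-2C\eta'$, and $\Phi\le C'\rho$ for a false claim.

Stop the interaction after $T$ rounds, or after the round of the first false claim if that comes earlier. Let $P_{\rm rej}$, $P_{\rm true}$, and $P_{\rm false}$ be the probabilities that the checker rejects, that it passes $T$ true claims, and that it passes a false claim. They add up to 1. We sum the inequalities for $\Phi$ over the finite tree of sequences of claims. At the root $\Phi=1$, and at a leaf reached by $T$ true claims, $\Phi\le p$ is at most the probability of the leaf. Therefore
\[
1\le C'P_{\rm rej}+P_{\rm true}.
\]
It follows that $P_{\rm false}\le(C'-1)P_{\rm rej}\le(C'-1)(1-P_{\rm false})$, that is,
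\begin{equation}
\label{eq:basic}
P_{\rm false}\le1-1/C' .
\end{equation}
This bound does not depend on $T$.

\medskip\noindent\textbf{Error reduction.}
Run $q=\lceil C'\ln(1/\epsilon)\rceil$ basic checkers in parallel on the same claims, and reject if any of them rejects. Completeness is unaffected. For soundness, fix $T$. Consider the verifier that runs one basic checker for $T$ rounds, keeps track of the true memory state, and accepts exactly when a false claim is passed. (After a rejection it continues with dummy messages.) By (\ref{eq:basic}), it accepts with probability at most $1-1/C'$. A prover that gets a false claim past the combined checker within $T$ rounds makes all $q$ parallel copies of this verifier accept. By Fact \ref{fact:parallel}, this has probability at most $(1-1/C')^q\le\epsilon$. Letting $T\to\infty$ proves (b).
\end{proof}

It remains to analyse a single round.

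\begin{lemma}
\label{lem:round}
If $L$ is large enough in terms of $k$, then there is a constant $C$, depending only on $k$ and $L$, such that (\ref{eq:true}) and (\ref{eq:false}) hold for every prover.
\end{lemma}
\begin{proof}
The constants in $O(\cdot)$ depend only on $k$. Those in $O_L(\cdot)$ may also depend on $L$. Write $\pi=\pi_\mu$ and $\pi'=\pi_{\mu'}$ for the representations of the actual memory states before and after the instruction. Let $G_i$ and $U_t(s)$ be the isometries of $\mathcal{P}$ that arise when $i$ and $w_t=s$ are shown, and put $U(w)=U_L(w_L)\cdots U_1(w_1)$. Just before the test, the state is described by
\[
\tilde v(h,u,i,w)=U(w)\,G_i\,v(h,u).
\]
After a successful test, it is described by $v'=Q\tilde v$, where $Q$ acts on the variables $(u,i,w)$. We have $\rho=\E\norm{\tilde v-v'}^2$.

\medskip\noindent\textit{Step 1: the test enforces all linear relations.}
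Call a real function $c$ on $\Lambda$ a \textit{relation} if it is orthogonal to $W$. For a relation $c$ and each $h$, we have
\[
\sum_{\lambda\in\Lambda}c(\lambda)\tilde v(h,\lambda)=\sum_{\lambda\in\Lambda}c(\lambda)(\tilde v-v')(h,\lambda).
\]
By the Cauchy--Schwarz inequality, the mean over $h$ of the squared norm of this vector is at most $\norm{c}^2|\Lambda|\rho$. Apply (\ref{eq:bessel}) to this function of $h$, and use $\sqrt d\,\E_hv(h,u)\varphi(h)^{\tr}=A_u\pi(u)$. We obtain
\begin{equation}
\label{eq:relation}
\Big\lVert\sum_{u,i,w}c(u,i,w)\,U(w)\,G_i\,A_u\,\pi(u)\Big\rVert\le\norm{c}\sqrt{|\Lambda|\rho}.
\end{equation}

We will apply Lemma \ref{lem:decay} in the Hilbert space of operators $H_{\mu'}\to\mathcal{P}$, with
\[
Y_0=|I|^{-1/2}\sum_iG_iAJ_i^{\tr},\qquad\sigma_t(s):B\longmapsto U_t(s)\,B\,\pi'(s)^{-1}.
\]
Thus $Y(w)=U(w)Y_0\pi'(w)^{-1}$ for $w\in S^L$. Every operator $B$ on $H_{\mu'}$ satisfies $\norm{B}^2=\sum_i\norm{BJ_i}^2$, and $Y_0J_i=|I|^{-1/2}G_iA$. In particular, $\norm{Y_0}^2=p$.

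\medskip\noindent\textit{Step 2: the relations of the group.}
Let $w,w'\in S^L$ with $[w]=[w']$. For any $u$ and $i$, the difference of the indicator functions of $(u,i,w)$ and $(u,i,w')$ is a relation. So (\ref{eq:relation}) gives $\norm{(U(w)-U(w'))G_iA_u}=O_L(\sqrt\rho)$. Averaging over $u$ and summing over $i$, we get
\[
\norm{Y(w)-Y(w')}=O_L(\sqrt\rho).
\]
Hence the hypothesis of Lemma \ref{lem:decay} holds with $\delta=O_L(\sqrt\rho)$.

\medskip\noindent\textit{Step 3: the relations of the instruction.}
For $s\in S$, let $\hat s$ be the word $s\one^{L-1}$. Identity (\ref{eq:transition}) holds for all memory states. Therefore the indicator of $(\one^m,i,\hat s)$, minus the combination of the indicators of the $(u,j,\hat\one)$ with coefficients $\xi_{s,i}(j,u)$, is a relation. This is so whether the claim is true or false. By (\ref{eq:relation}),
\[
\Big\lVert U(\hat s)G_iA_{\one^m}-U(\hat\one)\sum_{j,u}\xi_{s,i}(j,u)\,G_jA_u\pi(u)\Big\rVert=O_L(\sqrt\rho).
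\]
Since $\norm{A_u-A}^2\le|S|^m\eta$, replacing each $A_u$ by $A$ changes the left side by $O(\sqrt\eta)$. The constant here does not depend on $L$. Next, substitute $G_jA=|I|^{1/2}Y_0J_j$ and use (\ref{eq:transition}) for the actual state. This gives
\[
\norm{U(\hat s)Y_0J_i-U(\hat\one)Y_0\pi'(s)J_i}=O(\sqrt\eta)+O_L(\sqrt\rho)
\]
for every $i$, and hence
\begin{equation}
\label{eq:first}
\norm{Y(\hat s)-Y(\hat\one)}=O(\sqrt\eta)+O_L(\sqrt\rho).
\end{equation}

\medskip\noindent\textit{Step 4: a false claim.}
Suppose that the claim $(\mathtt{read}(a),b)$ is false, and let $s=\chi_a$. Every state used in the definition of $W$ represents $s$ by $(-1)^b\Id$. So, for each $u$, the indicator of $(u,i,\hat s)$ minus $(-1)^b$ times the indicator of $(u,i,\hat\one)$ is a relation. Using (\ref{eq:relation}) and averaging over $u$, we get
\[
\norm{U(\hat s)Y_0-(-1)^bU(\hat\one)Y_0}=O_L(\sqrt\rho).
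\]
In the actual state, however, $\pi'(s)=-(-1)^b\Id$. The last bound thus says that $\norm{Y(\hat s)+Y(\hat\one)}=O_L(\sqrt\rho)$. Together with (\ref{eq:first}), it yields $2\sqrt p=2\norm{Y(\hat\one)}=O(\sqrt\eta)+O_L(\sqrt\rho)$. This proves (\ref{eq:false}).

\medskip\noindent\textit{Step 5: a true claim.}
The number $e_1$ is the variance of $Y(s)$ over $s\in S$, and $\norm{Y(s)-Y(\one)}=\norm{Y(\hat s)-Y(\hat\one)}$. So $e_1=O(\eta)+O_L(\rho)$ by (\ref{eq:first}), and Lemma \ref{lem:decay} gives
\begin{equation}
\label{eq:et}
e_t=O(\theta^t\eta)+O_L(\rho)\qquad(1\le t\le L).
\end{equation}
Let $\tilde A_{u'}$ and $A'_{u'}$ be defined as in (\ref{eq:A}) from $\tilde v$ and $v'$, respectively, with the new ideal vector $\varphi'$. Here $u'$ stands for the last $m$ letters of $w$. Let $\tilde A$ and $A'$ be their averages. The new dimension is $d|I|$, so (\ref{eq:ideal}) gives
\[
\tilde A_{u'}=\E_{z\in S^{L-m}}\,U(zu')\Big(|I|^{1/2}\,\E_i\,G_iAJ_i^{\tr}\Big)\pi'(zu')^{-1}=\E_{z\in S^{L-m}}Y(zu').
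\]
Thus $\tilde A_{u'}$ is an isometric image of $Y_{L-m}$, and $\tilde A=Y_L$. Consequently,
\[
\E_{u'}\norm{\tilde A_{u'}-\tilde A}^2=\norm{Y_{L-m}}^2-\norm{Y_L}^2=\sum_{t>L-m}e_t .
\]

We now account for the disturbance caused by the test. Since the claim is true, the real symmetric matrix $Q$ fixes every coordinate of $\varphi'(h,\cdot)$. Hence the test does not change the average: $A'=\tilde A$. By (\ref{eq:et}),
\[
p-p'=\norm{Y_0}^2-\norm{Y_L}^2=\sum_{t=1}^Le_t=O(\eta)+O_L(\rho).
\]
Identity (\ref{eq:isotropic}) remains valid for $\varphi'$ when $u'$ is held fixed, because $\pi'(u')$ is orthogonal. Applying (\ref{eq:bessel}) to $v'-\tilde v$ for each $u'$, we get $\E_{u'}\norm{A'_{u'}-\tilde A_{u'}}^2\le\rho$. Therefore
\[
\eta'\le2\sum_{t>L-m}e_t+2\rho=O(\theta^{L-m}\eta)+O_L(\rho).
\]
Choose $L$ so that the first term is at most $\eta/2$, and then choose $C$. This proves (\ref{eq:true}).
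\end{proof}

\section{Simulating Arthur-Merlin verifiers}
\label{sec:simulation}

We now use the checker as the work memory of a verifier. A \textit{pointer memory}, in the style of Sch\"onhage \cite{Sch80}, has a growing set of nodes, a fixed number of pointer variables, and a fixed number of fields per node. Each variable or field holds a node or is null. An operation creates a node, copies or clears a variable, follows a field, assigns to a field, or tests variables for equality or for being null. A tape is a doubly linked list whose symbols are stored in fields that are either null or not. So a step of a multitape Turing machine takes $O(1)$ pointer operations.

\begin{theorem}
\label{thm:simulation}
For every AM verifier $\mathcal{A}$ and every $\epsilon\in(0,\frac12)$, there are a one-way finite-state verifier $V$ and a constant $c$ such that the following hold on every input.
\begin{enumerate}
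\item[(a)] For every prover $P$ of $\mathcal{A}$, there is a prover with which $V$ reproduces the computation of $(P,\mathcal{A})$ with exactly the same distribution, using at most $c$ steps per step of $\mathcal{A}$.
\item[(b)] For every prover $P^*$ of $V$, there is a randomized prover $P$ of $\mathcal{A}$ such that, for all $t\ge1$,
\begin{align*}
\Pr[(P^*,V)\mbox{ accepts}]&\le\Pr[(P,\mathcal{A})\mbox{ accepts}]+\epsilon,\\
\Pr[(P^*,V)\mbox{ rejects within $ct$ steps}]&\ge\Pr[(P,\mathcal{A})\mbox{ rejects within $t$ steps}]-\epsilon.
\end{align*}
\end{enumerate}
The same is true if $\mathcal{A}$ has a pointer memory in place of its work tapes.
\end{theorem}
\begin{proof}
The verifier $V$ keeps the finite control of $\mathcal{A}$. All tapes of $\mathcal{A}$, including a copy of the visited part of the input, are kept in a pointer memory. When $\mathcal{A}$ visits an input square for the first time, $V$ advances its own head and appends the symbol to the copy. The verifier $V$ flips the coins of $\mathcal{A}$, announces them, and exchanges the messages of $\mathcal{A}$ through the classical part of the cell.

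By Lemma \ref{lem:pointer} (see below), a step of $\mathcal{A}$ takes $O(1)$ instructions of a matrix memory with a fixed $k$. For each instruction, $V$ announces it, asks the prover for the returned bit if it is a $\mathtt{read}$, and runs one round of the checker of Theorem \ref{thm:checker} on the resulting claim. If the checker rejects, then $V$ rejects. Otherwise, $V$ continues with the claimed bit. When the simulated control halts, $V$ halts with the same decision. Part (a) follows from Theorem \ref{thm:checker}(a).

For (b), observe that $P^*$, together with the part of $V$ outside the checker, is a prover for the checker. So the event $\mathcal{B}$ that a false claim is passed has probability at most $\epsilon$. Let $P$ simulate the interaction of $P^*$ and $V$ classically, taking the coins from the real $\mathcal{A}$ and forwarding the messages that $P^*$ sends to the simulated $\mathcal{A}$. Once a claim is false or the checker rejects, $P$ sends a fixed symbol from then on, and the simulated interaction continues with fresh coins. Until that moment, the real and the simulated $\mathcal{A}$ have the same computation. Thus, outside $\mathcal{B}$, the verifier $V$ follows $(P,\mathcal{A})$, at a cost of at most $c$ steps per step, until it either reaches the same decision or rejects earlier. Both inequalities follow.
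\end{proof}

\begin{theorem}
\label{thm:pspace}
$\fQIP_1(\poly)=\fQIP(\poly)=\pspace$.
\end{theorem}
\begin{proof}
Take the AM verifier of Fact \ref{fact:pspace} with error $\epsilon/2$, and apply Theorem \ref{thm:simulation} with $\epsilon/2$. This gives $\pspace\subseteq\fQIP_1(\poly)$. Conversely, a verifier for a language in $\fQIP(\poly)$ can be cut off at its time bound, and its finitely many superoperators can be approximated over a universal gate set. The result is a polynomial-time quantum interactive proof system, so the language is in $\pspace$ by Fact \ref{fact:pspace}.
\end{proof}

The upper bound applies equally to verifiers with a two-way head and any amount of work space. So neither resource adds power in polynomial time. On the other hand, by Theorem \ref{thm:regular}, making the messages classical reduces the class from $\pspace$ to the regular languages.

A nondeterministic Turing machine is an AM verifier without coins, whose choices are made by the prover. This gives the following.

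\begin{corollary}
\label{cor:ntime}
For every $t(n)>n$, $\mathsf{NTIME}(t)\subseteq\fQIP_1(t)$. In particular, $\mathtt{SUBSET\mbox{-}SUM}$ and all context-free languages are verified by one-way finite-state verifiers in linear time.
\end{corollary}

Theorem \ref{thm:simulation} also applies to machines that need not halt. With quantum messages, the weak protocols of \cite{Yak12} for Turing-recognizable languages can therefore be replaced by one-way protocols with constant slowdown.

Storing an array in a binary tree, whose nodes are created on first use, gives a checker for random access.

\begin{corollary}
\label{cor:ram}
A client with $O(\log(1/\epsilon))$ qubits of memory can keep a public array of $2^n$ bits, initially zero, on an untrusted and computationally unbounded quantum server. Each read or write, with the address supplied bit by bit, takes $O(n\log(1/\epsilon))$ qubits of communication. An honest server is never rejected. Over any number of adaptively chosen operations, the probability that the client ever returns a wrong bit is at most $\epsilon$.
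\end{corollary}

We finish with the lemma used in the proof of Theorem \ref{thm:simulation}.

\begin{lemma}
\label{lem:pointer}
Every pointer memory can be implemented by a matrix memory with a fixed $k$, using $O(1)$ instructions per operation.
\end{lemma}
\begin{proof}
The nodes are $1,\ldots,N$. A variable pointing to $j$ is stored as the matrix $X=\be_j\be_1^{\tr}$, and a null variable as $0$. A field $f$ is stored as $F=\sum_j\be_{f(j)}\be_j^{\tr}$, where the sum is over the nodes at which $f$ is not null. We also store the transpose of each of these matrices, and update it by the transposed formula. A fixed number of further matrices, including $X_1$ and $X_2$, serve as scratch space.

We obtain $0$ as $X+X$, and we copy a matrix by adding $0$ to it. The instruction $\mathtt{new}$ produces a pointer to a fresh node, together with its transpose, and preserves all other variables and fields. Following $f$ from $X$ gives $FX$. Setting the field $f$ of the node $X$ to the value $X'$ is the update
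\[
F\leftarrow F+(FX+X')X^{\tr}.
\]
Finally, $(X^{\tr}X')_{11}=1$ exactly when $X$ and $X'$ point to the same node. Taking $X'=X$ tests whether $X$ is null.
\end{proof}

\appendix

\section{A review of related techniques}
\label{app:review}

\textit{Checking computations.} In the protocols of \cite{CL89,DS92,Yak12,Yak25}, the prover sends entire configurations and the verifier compares consecutive ones. A single comparison is conclusive only with small probability, so the computation has to be replayed, and the verifier returns to the input for each replay. Our checker shares with \cite{Yak12} the use of overlapping checks held in superposition. It never receives a configuration and never replays anything.

\textit{Testing entanglement.} Aharonov et al.\ \cite{AHL14} showed that a quantum expander allows two parties to test a maximally entangled state of any dimension with constant communication. Anshu et al.\ \cite{ABH26} made this a streaming test with constant memory. Their expander consists of Kassabov's generators \cite{Kas07} of $\EL_3$ over a matrix ring, acting as controlled-NOT circuits, together with Pauli gates on one qubit. The representations in Lemma \ref{lem:group} have the same form, with the content of the memory in place of two fixed ring generators. What we add is the family of identities (\ref{eq:transition}), which connects the representations of successive memory states, and the analysis of an untrusted party who applies the generators.

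\textit{Approximate representations.} Spectral gaps for almost representations of groups with property (T) were obtained by Manuilov and You \cite{MY07}. Dogon and Vigdorovich \cite{DV25} derive such gaps from Ozawa's identity, and de la Salle \cite{dlS22} applies spectral gaps to nonlocal games. Lemma \ref{lem:decay} is a statement of this kind, adapted to time-dependent isometries and a single vector.

\textit{Memory checking.} Memory checkers were introduced by Blum et al.\ \cite{BEG94}. For a passive classical memory of $n$ bits and unconditional security, Naor and Rothblum \cite{NR09} proved that the product of the private space and the query complexity of an online checker is $\Omega(n)$. With quantum fingerprints, van Dam and Yuan \cite{vDY10} obtained $O(\log n)$ private qubits and polylogarithmic communication per retrieval. Corollary \ref{cor:ram} is in a different model, since our server performs computations, as a prover does.

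\section{The proof of Theorem \ref{thm:regular}}
\label{app:regular}

Let $V$ verify $\mathtt{L}$ with error $\epsilon<\frac12$, and let $\mathrm{val}(x)$ be the supremum of its acceptance probabilities on $x$. Since all messages are classical, we may take the prover to be classical. Conditioned on a transcript, the classical state and the register of $V$ are described by a density matrix $\tau$. It lies in a compact set $\mathcal{D}$ that does not depend on the input.

For a string $z$, let $f_z(\tau)$ be the supremum of the acceptance probabilities when $V$ is started in $\tau$ with unread input $z$. Each fixed strategy gives a linear function of $\tau$ with values in $[0,1]$. Hence all the $f_z$ are bounded and 1-Lipschitz in the trace norm. By the Arzel\`a--Ascoli theorem, the strings can be divided into finitely many classes so that $\sup_\tau|f_z(\tau)-f_{z'}(\tau)|<1-2\epsilon$ whenever $z$ and $z'$ are in the same class.

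On input $yz$, the prover learns when the head leaves $y$, and until then the behaviour of $V$ does not depend on $z$. Hence
\[
\mathrm{val}(yz)=\sup\Big(\alpha+\sum_{\gamma}\Pr[\gamma]\,f_z(\tau_\gamma)\Big).
\]
The supremum is over strategies for the phase in which the head is in $y$. Here $\alpha$ is the probability of acceptance in that phase, $\gamma$ ranges over the transcripts with which the head leaves $y$, and $\tau_\gamma$ is the conditional state. None of these depends on $z$. So, for $z$ and $z'$ in the same class, $|\mathrm{val}(yz)-\mathrm{val}(yz')|<1-2\epsilon$ for every $y$, and thus $yz\in\mathtt{L}$ if and only if $yz'\in\mathtt{L}$. By the Myhill--Nerode theorem, the reversal of $\mathtt{L}$ is regular, and therefore so is $\mathtt{L}$.\qed

\section{The proof of Lemma \ref{lem:group}}
\label{app:group}

\textbf{The group.} Let $R=\F_2\langle z_1,\ldots,z_k\rangle$ be the free associative algebra. For $r\in R$ and a nonempty state $\mu$, let $r(\mu)$ be the $N\times N$ matrix obtained by substituting $X_a$ for $z_a$. We use the same notation for vectors and matrices over $R$. The space $H_\mu$ has the basis $\ket{y}$, where $y=(y_1,y_2,y_3)$ is a column of three vectors from $\F_2^N$. For $g\in\EL_3(R)$, a column $\alpha\in R^3$, a row $\beta\in R^3$, and $r\in R$, define
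\begin{align*}
M_g\ket{y}&=\ket{g(\mu)y}, & T_\alpha\ket{y}&=\ket{y+\alpha(\mu)\be_1},\\
Z_\beta\ket{y}&=(-1)^{\be_1^{\tr}\beta(\mu)y}\ket{y}, & C_r\ket{y}&=(-1)^{r(\mu)_{11}}\ket{y}.
\end{align*}
Regard each of these as a family of operators indexed by all nonempty $\mu$, and let $\Gamma$ be the group that these families generate. Let $\pi_\mu$ select the component $\mu$. For the empty state, let $\pi_\mu$ be the trivial representation on $\mathbb{C}$.

The map $g\mapsto M_g$ is a homomorphism, the maps $T$, $Z$, and $C$ turn sums into products, and each $C_r$ is central. Direct substitution gives
\begin{equation}
\label{eq:commute}
M_gT_\alpha M_g^{-1}=T_{g\alpha},\qquad M_gZ_\beta M_g^{-1}=Z_{\beta g^{-1}},\qquad T_\alpha Z_\beta T_\alpha Z_\beta=C_{\beta\alpha}.
\end{equation}
So every element of $\Gamma$ has the form $C_rT_\alpha Z_\beta M_g$.

\medskip\noindent\textbf{Property (T).} The set $\{M_g\}$ is rigid in $\Gamma$ by Fact \ref{fact:T}(a). Choose two of the three coordinates. By (\ref{eq:commute}), the $T_\alpha$ with $\alpha$ supported on these coordinates form the image of $R^2$ under a homomorphism $\EL_2(R)\ltimes R^2\to\Gamma$. They therefore form a rigid set, by Fact \ref{fact:T}(b). The set of all $T_\alpha$ is a product of two such sets, so it is rigid. The same argument with rows applies to the set of all $Z_\beta$. Taking $\alpha=(r,0,0)^{\tr}$ and $\beta=(1,0,0)$ in (\ref{eq:commute}) shows that $\{C_r\}$ is rigid. Thus $\Gamma$ is a product of four rigid sets, and it has property (T).

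\medskip\noindent\textbf{The generators.} For distinct $l,l'\in\{1,2,3\}$, let $M_{ll'}(r)$ be the element that replaces $y_l$ by $y_l+r(\mu)y_{l'}$. Let $T_l$ and $Z_l$ be the bit flip and the phase flip of the first coordinate of $y_l$, and let $\chi_a=C_{z_a}$. Let $S$ consist of $\one$ and all of
\[
M_{ll'}(1),\qquad M_{ll'}(z_a),\qquad T_l,\qquad Z_l,\qquad\chi_a .
\]
These are involutions, and they are given by circuits of $O(N^2)$ gates. We have $M_{ll'}(r)M_{ll'}(r')=M_{ll'}(r+r')$, and, for distinct $l,l',l''$, the commutator of $M_{ll'}(r)$ and $M_{l'l''}(r')$ is $M_{ll''}(rr')$. Hence $S$ generates every $M_g$, and then all of $\Gamma$ by (\ref{eq:commute}). Property (i) holds by definition.

\medskip\noindent\textbf{The instructions.} It suffices to write each $\pi_{\mu'}(s)J_i$ as a finite real combination of terms $J_j\pi_\mu(g)$, with the coefficients and the elements $g\in\Gamma$ independent of $\mu$. Only finitely many $g$ then occur in total. Since $\one\in S$, all of them are represented by words of one common length $m$.

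For $\mathtt{read}$, the set $I$ is a singleton and $\pi_{\mu'}=\pi_\mu$.

For $\mathtt{add}$ and $\mathtt{mul}$, the set $I$ is again a singleton. Let $\vartheta$ be the endomorphism of $R$ that sends $z_a$ to $z_{a'}+z_{a''}$ or to $z_{a'}z_{a''}$, respectively, and fixes the other variables. Then $r(\mu')=(\vartheta r)(\mu)$. So $\pi_{\mu'}(M_{ll'}(r))=\pi_\mu(M_{ll'}(\vartheta r))$ and $\pi_{\mu'}(C_r)=\pi_\mu(C_{\vartheta r})$, while the matrices of $T_l$ and $Z_l$ are unchanged.

For $\mathtt{start}$, we take $I=\F_2^3$. There is only one $\mu$, and $\pi_{\mu'}(s)J_i=\sum_j\bra{j}\pi_{\mu'}(s)\ket{i}\,J_j$.

For $\mathtt{new}$, we take $I=\F_2^3$, where $i_l$ is the new last coordinate of $y_l$. Write $i\oplus l$ for $i$ with its $l$th bit flipped. The required expressions are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
s&\pi_{\mu'}(s)J_i\\
\hline
\one,\ T_l,\ Z_l,\mbox{ and }\chi_a,\ M_{ll'}(z_a)\mbox{ for }a>2&J_i\,\pi_\mu(s)\\
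\hline
\chi_1,\ \chi_2&J_i\\
\hline
M_{ll'}(1)&J_i\,\pi_\mu(s)\mbox{ if }i_{l'}=0,\quad J_{i\oplus l}\,\pi_\mu(s)\mbox{ if }i_{l'}=1\\
\hline
M_{ll'}(z_1)&\frac12J_i\big(\Id+\pi_\mu(Z_{l'})\big)+\frac12J_{i\oplus l}\big(\Id-\pi_\mu(Z_{l'})\big)\\
\hline
M_{ll'}(z_2)&J_i\mbox{ if }i_{l'}=0,\quad J_i\,\pi_\mu(T_l)\mbox{ if }i_{l'}=1\\
\hline
\end{array}
\]
For the last two rows, note that in the state $\mu'$ the element $M_{ll'}(z_1)$ adds the first coordinate of $y_{l'}$ to $i_l$, and $M_{ll'}(z_2)$ adds $i_{l'}$ to the first coordinate of $y_l$. This proves (ii).\qed

\section{The proof of Lemma \ref{lem:decay}}
\label{app:decay}

All implied constants in this section depend only on $\Gamma$ and $S$. Let $\nu$ be the distribution of $[w]$ for a uniform $w\in S^2$. It is symmetric, and its support contains $S$. Take $\kappa$ and the $\zeta_j$ from Fact \ref{fact:ozawa}. Applying the trivial representation to the identity in that fact shows that the coefficients of each $\zeta_j$ add up to zero. Let $B_r=\{[w]:w\in S^r\}$. Choose $r\ge2$ so that $B_r$ contains the supports of all the $\zeta_j$, and put $\ell=3r$.

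\medskip\noindent\textbf{The case $L=\ell$.}
We show that, for some $\theta\in(0,1)$,
\begin{equation}
\label{eq:short}
e_1+\cdots+e_\ell=O(e_1+\delta^2)\qquad\mbox{and}\qquad e_2\le\theta e_1+O(\delta^2).
\end{equation}
All the $Y(w)$ have the norm of $Y_0$. Therefore
\begin{equation}
\label{eq:variance}
e_1+\cdots+e_t=\norm{Y_0}^2-\norm{Y_t}^2=\tfrac12\,\E_{w,w'\in S^t}\norm{Y(w)-Y(w')}^2 .
\end{equation}
For a word $w$ of length at most $\ell$, put $F(w)=Y(w\one^{\ell-|w|})$. By hypothesis, $\norm{F(w)-F(w')}\le\delta$ whenever $[w]=[w']$. Since the $\sigma_t(s)$ are isometries,
\begin{equation}
\label{eq:causal}
\norm{F(wz)-F(w'z)}=\norm{Y(w)-Y(w')}=\norm{F(w)-F(w')}
\end{equation}
whenever $|w|=|w'|$ and $|wz|\le\ell$.

Put $D=\sqrt{e_1}+\delta$. For $s\in S$ and $|z|<\ell$, equations (\ref{eq:causal}) and (\ref{eq:variance}) give
\[
\norm{F(sz)-F(z)}\le\norm{F(sz)-F(\one z)}+\delta=\norm{Y(s)-Y(\one)}+\delta=O(D).
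\]
Removing letters one at a time, we see that all values of $F$ are within $O(D)$ of one another. With (\ref{eq:variance}) for $t=\ell$, this proves the first part of (\ref{eq:short}).

For each $g\in B_\ell$, fix a word of length $\ell$ that represents it, and let $F_g$ be the value of $F$ on that word. Put $\psi(g)=\norm{F_g-F_\one}^2$, and extend $\psi$ linearly to the elements of $\mathbb{R}[\Gamma]$ supported in $B_\ell$. Given $g,h\in B_r$, choose $w\in S^{2r}$ and $z\in S^r$ with $[w]=g^{-1}h$ and $[z]=g$. Then $[wz]=h$ and $[\one^{2r}z]=g$. By (\ref{eq:causal}) with $w'=\one^{2r}$, the numbers $\norm{F_h-F_g}$ and $\norm{F_{g^{-1}h}-F_\one}$ differ by at most $4\delta$. Both are $O(D)$, so
\begin{equation}
\label{eq:invariant}
\psi(g^{-1}h)=\norm{F_g-F_h}^2+O(\delta D)\qquad(g,h\in B_r).
\end{equation}
Since the coefficients of $\zeta_j$ add up to zero, it follows that
\[
\psi(\zeta_j^*\zeta_j)=\sum_{g,h}\zeta_j(g)\zeta_j(h)\psi(g^{-1}h)=-2\Big\lVert\sum_g\zeta_j(g)F_g\Big\rVert^2+O(\delta D)\le O(\delta D).
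\]
Next, average (\ref{eq:invariant}) over $g,h$ uniform in $S$, and also over $g,h$ drawn independently from $\nu$. By (\ref{eq:variance}) and (\ref{eq:causal}), we get
\[
\psi(\nu)=2e_1+O(\delta D),\qquad\psi(\nu^2)=2(e_1+e_2)+O(\delta D).
\]
As $\psi(\one)=0$, applying $\psi$ to the identity of Fact \ref{fact:ozawa} gives $\psi(\nu^2)-(2-\kappa)\psi(\nu)\le O(\delta D)$. That is,
\[
e_2\le(1-\kappa)e_1+O(\delta\sqrt{e_1}+\delta^2).
\]
Let $\kappa'=\min(\kappa,1)$. By the inequality of arithmetic and geometric means, the term $O(\delta\sqrt{e_1})$ is at most $\kappa'e_1/2+O(\delta^2)$. This proves the second part of (\ref{eq:short}), with $\theta=1-\kappa'/2$.

\medskip\noindent\textbf{The general case.}
Let $t_0=L-\ell+1$ and $1\le t\le t_0$. If $w,w'\in S^\ell$ satisfy $[w]=[w']$, then $\norm{Y(zw)-Y(zw')}\le\delta$ for every $z\in S^{t-1}$, because padding both words with $\one$'s to length $L$ does not change the distance. Averaging over $z$ shows that the vector $Y_{t-1}$ and the isometries $\sigma_t,\ldots,\sigma_{t+\ell-1}$ satisfy the hypothesis of the case already treated, with the same $\delta$.

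Hence $e_{t+1}\le\theta e_t+O(\delta^2)$ for all $t\le t_0$. Summing a geometric series, we obtain $e_t\le\theta^{t-1}e_1+O(\delta^2)$ for $t\le t_0$. For $t_0<t\le L$, the first part of (\ref{eq:short}), applied at $t_0$, gives
\[
e_t=O(e_{t_0}+\delta^2)=O(\theta^te_1+\delta^2),
\]
since $t-t_0<\ell$. None of the constants depends on $L$.\qed

\end{document}
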